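\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Continuity of the cone spectral radius]{A Necessary and Sufficient Condition for Continuity of the Cone Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a closed cone in a Banach space. We show that the cone spectral radius $r(f)$ depends continuously on the compact, continuous, order-preserving, homogeneous function $f:C\to C$ if and only if every face of $C$ is closed. In particular, it is continuous on every finite dimensional cone, which settles a case left open by Lemmens and Nussbaum. For Lipschitz functions on a cone in $\R^n$, we give a modulus of continuity and a rate of convergence in Gelfand's formula that depend only on $n$ and the Lipschitz constant. If the cone is also semialgebraic, then the spectral radius is H\"older continuous and $\|f^k\|/r(f)^k$ grows at most polynomially, as it does for matrices. As an application, we prove that $r(f)>1$ forces persistence in every order-preserving system on a finite dimensional cone whose first order part at the origin is $f$.
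\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The spectral radius of a nonnegative matrix is an eigenvalue with a nonnegative eigenvector, and it depends continuously on the matrix. Nonlinear Perron-Frobenius theory extends the first of these facts to a wide class of functions on cones. In this paper we determine the cones on which the second one extends.

Let $C$ be a closed cone in a real Banach space $X$, and write $x\le y$ when $y-x\in C$. A function $f:C\to C$ is \emph{order-preserving} if $x\le y$ implies $f(x)\le f(y)$, \emph{homogeneous} if $f(tx)=tf(x)$ for $t\ge0$, and \emph{compact} if it maps bounded sets to relatively compact sets. Let $\K(C)$ be the set of continuous functions with these three properties. We give it the metric $\|f-g\|_C$, where
$$\|f\|_C:=\sup\{\|f(x)\| : x\in C,\ \|x\|\le1\}.$$
Compactness is automatic in finite dimensions. The \emph{cone spectral radius} of $f\in\K(C)$ is
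$$r(f):=\lim_{k\to\infty}\|f^k\|_C^{1/k}=\inf_{k\ge1}\|f^k\|_C^{1/k}.$$

When $r(f)$ is positive, it is the largest eigenvalue of $f$. On a finite dimensional cone with nonempty interior it is also the upper Collatz-Wielandt number, that is, the infimum of all $\beta$ such that $f(x)\le\beta x$ for some $x\in\inter C$ \cite[Theorem 5.6.1]{LN12}. Many results of the theory are phrased in terms of this number. For example, Lins \cite[Theorem 3.1]{Lins} characterizes the order-preserving homogeneous functions on the open orthant whose positive eigenvectors form a nonempty set that is bounded in Hilbert's projective metric. His test consists of finitely many strict inequalities between Collatz-Wielandt numbers of auxiliary functions. To rely on criteria of this kind, on the orthant or on any other cone, one needs to know that $r(f)$ is insensitive to small errors in $f$. One would also like to know how many iterations it takes to compute.

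For compact linear operators, continuity of the spectral radius is classical \cite{Newburgh}. For $n$-by-$n$ matrices it is H\"older continuous with exponent $1/n$ \cite{Elsner}. These results rest on the complex spectrum, which is not available here. It is easy to see that $r$ is upper semicontinuous on $\K(C)$, so the question is whether it can suddenly drop. Suppose that $f(v)=r(f)v$ and that $g$ is close to $f$. On the orthant, $g(v)\ge(1-\epsilon)r(f)v$, and therefore $r(g)\ge(1-\epsilon)r(f)$. This argument fails on a cone with curved boundary, such as the positive semidefinite matrices. There $g(v)$ can be arbitrarily close to $r(f)v$ without dominating any positive multiple of $v$.

The closest earlier result is the following theorem from \cite{LN13}, which is proved with the fixed point index. See also \cite[Section 5.5]{LN12}.

\begin{theorem}[Lemmens-Nussbaum] \label{thm:LN}
Let $C$ be a closed cone in a Banach space and let $f\in\K(C)$. If there are numbers $0<a_1<a_2<\cdots$ that converge to $r(f)$ and are not eigenvalues of $f$, then $r$ is continuous at $f$.
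\end{theorem}

On a polyhedral cone there are only finitely many eigenvalues, so Theorem \ref{thm:LN} applies to every $f$ with $r(f)>0$. Lemmens and Nussbaum also gave an infinite dimensional example in which continuity fails. Their theorem does not decide the other finite dimensional cones, because there the eigenvalues can fill the whole interval $[0,r(f)]$. This happens for $A\mapsto(a_{11}A)^{1/2}$ on the $2$-by-$2$ positive semidefinite matrices, where every rank one matrix is an eigenvector (compare \cite{LN12,LN13}). To our knowledge, it has remained open whether $r$ is continuous on every finite dimensional cone.

In Section \ref{sec:cont} we solve the continuity problem for all closed cones in all Banach spaces. Theorem \ref{thm:main} says that \emph{$r$ is continuous on $\K(C)$ if and only if every face of $C$ is closed}. Every finite dimensional cone has this property, so the answer there is always positive. The proof makes no assumption about gaps between eigenvalues. Instead, it turns a drop in the spectral radius into a chain of invariant convex sets, and finds a face that is not closed inside that chain.

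Section \ref{sec:lip} makes the finite dimensional result quantitative for Lipschitz functions. We obtain a logarithmic modulus of continuity that is uniform over all cones in $\R^n$, and a H\"older estimate on every semialgebraic cone. No algebraic or smoothness assumption is placed on the functions beyond the Lipschitz condition. In Section \ref{sec:iterates} we deduce an a priori error bound for computing $r(f)$ by iteration. On semialgebraic cones we also show that $\|f^k\|_C/r(f)^k$ grows at most polynomially, which for matrices is a consequence of the Jordan form. Section \ref{sec:examples} contains infinite dimensional examples and a persistence theorem for order-preserving systems that need not be homogeneous.

\section{Preliminaries}

A \emph{closed cone} is a closed convex set $C\subset X$ with $tC\subseteq C$ for $t\ge0$ and $C\cap(-C)=\{0\}$. We do not assume that $C$ is normal or has interior points. We write $B$ for the closed unit ball of $X$, and $[0,w]:=\{x:0\le x\le w\}$. Eigenvectors are always nonzero elements of $C$.

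A \emph{face} of $C$ is a nonempty subset $F\subseteq C$ that is closed under sums and nonnegative multiples, and that contains $[0,w]$ whenever it contains $w$. Faces are not required to be topologically closed.

\begin{lemma} \label{lem:faces}
Every face of a finite dimensional closed cone is closed.
\end{lemma}

\begin{proof}
If $x=a-b\in C$ with $a,b\in F$, then $0\le x\le a$, so $x\in F$. Thus $F$ is the intersection of $C$ with the subspace $F-F$, and both are closed.
\end{proof}

Every eigenvalue of $f\in\K(C)$ is at most $r(f)$. We use the following nonlinear Kre\u{\i}n-Rutman theorem; see \cite{MPN02,MPN10}, and \cite[Corollary 5.4.2]{LN12} for finite dimensions.

\begin{theorem} \label{thm:KR}
Let $C$ be a closed cone in a Banach space. If $f\in\K(C)$ and $r(f)>0$, then $r(f)$ is an eigenvalue of $f$.
\end{theorem}

The next three lemmas are standard. The device of adding a positive vector and applying a fixed point theorem goes back to Kre\u{\i}n and Rutman \cite{KR48}.

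\begin{lemma} \label{lem:limit}
Let $f\in\K(C)$ and $\rho>0$. Suppose that $x_k\in C$ are unit vectors, $\lambda_k\ge\rho$, and $f(x_k)-\lambda_kx_k\to0$. Then a subsequence of $x_k$ converges to an eigenvector of $f$ with eigenvalue in $[\rho,r(f)]$.
\end{lemma}

\begin{proof}
The numbers $\lambda_k$ are bounded and $f$ is compact, so along a subsequence both $\lambda_k$ and $f(x_k)$ converge. Then $x_k$ converges as well, and $f$ is continuous.
\end{proof}

If $f_k\to f$ in $\K(C)$ and $r(f_k)\ge\rho>0$, then Lemma \ref{lem:limit} applies to unit eigenvectors of the $f_k$ and gives $r(f)\ge\rho$. So $r$ is upper semicontinuous.

\begin{lemma} \label{lem:schauder}
Let $g\in\K(C)$, $y\in C$ and $\sigma>0$. Let $D\subseteq C$ be a closed convex set containing $0$ such that $g(x)+y\in\sigma D$ for all $x\in D$. Then there are $x\in D\cap B$ and $\lambda\ge\sigma$ such that
$$\lambda x=g(x)+y,$$
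and either $\lambda=\sigma$ or $\|x\|=1$.
\end{lemma}

\begin{proof}
The function $x\mapsto(g(x)+y)/\max\{\sigma,\|g(x)+y\|\}$ is continuous and maps $D\cap B$ into a compact subset of itself. By Schauder's theorem it has a fixed point.
\end{proof}

\begin{lemma} \label{lem:super}
Let $g\in\K(C)$, $\rho>r(g)$ and $v\in C$. Then there is $w\ge v$ with $g(w)\le\rho w$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:schauder} with $D=C$, $y=\epsilon v$ and $\sigma=\rho$. By Lemma \ref{lem:limit}, the case $\|x\|=1$ cannot occur for small $\epsilon>0$. So $\rho x=g(x)+\epsilon v$, and we can take $w=\rho x/\epsilon$.
\end{proof}

Finally, if $w,w'\in C$ and $w\le w'\le\beta w$ with $\beta\ge1$, then for every $x\in X$,
\begin{equation} \label{dist}
0\le\dist(x,[0,w])-\dist(x,[0,w'])\le2(1-\beta^{-1})\|x\|.
\end{equation}
Indeed, in computing the second distance it is enough to consider points $x'\in[0,w']$ with $\|x'\|\le2\|x\|$, and each of these has $\beta^{-1}x'\in[0,w]$.

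\section{Continuity of the cone spectral radius} \label{sec:cont}

Here is our main theorem.

\begin{theorem} \label{thm:main}
Let $C$ be a closed cone in a real Banach space. The cone spectral radius is continuous on $\K(C)$ if and only if every face of $C$ is closed.
\end{theorem}

Together with Lemma \ref{lem:faces}, it gives the finite dimensional result.

\begin{corollary} \label{cor:finite}
Let $C$ be any closed cone in $\R^n$, and let $f_k,f:C\to C$ be continuous, order-preserving and homogeneous. If $\|f_k-f\|_C\to0$, then $r(f_k)\to r(f)$.
\end{corollary}

The proof has two ingredients. The first says that an invariant convex set which dominates a leading eigenvector must contain one.

\begin{lemma} \label{lem:dominate}
Let $f\in\K(C)$ with $r:=r(f)>1$. Let $D\subseteq C$ be closed and convex, with $0\in D$ and $f(D)\subseteq D$. If $z\le y$, where $y\in D$ and $z$ is an eigenvector for $r$, then $D$ contains a unit eigenvector for $r$.
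\end{lemma}

\begin{proof}
Let $0<\epsilon\le r-1$. By convexity, $f(x)+\epsilon y\in(1+\epsilon)D\subseteq rD$ for all $x\in D$. Lemma \ref{lem:schauder} gives $x\in D$ and $\lambda\ge r$ with $\lambda x=f(x)+\epsilon y$, where $\lambda=r$ or $\|x\|=1$.

Since $C$ is closed and $-z\notin C$, there is a largest $\alpha\ge0$ with $\alpha z\le x$. Then $\lambda x\ge(r\alpha+\epsilon)z$, so $\lambda\alpha\ge r\alpha+\epsilon$. Hence $\lambda>r$ and $\|x\|=1$. Now let $\epsilon\to0$ and apply Lemma \ref{lem:limit} with $\rho=r$.
\end{proof}

The second ingredient is the main step. Suppose that functions close to $f$ leave invariant a continuous family of order intervals shrinking to $0$. The limits of these intervals form a chain of $f$-invariant convex sets. We follow the chain down to the place where it loses its last leading eigenvector. The sets below that place generate a face that is not closed.

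\begin{proposition} \label{prop:chain}
Let $f\in\K(C)$ with $r:=r(f)>1$, and let $v$ be a unit eigenvector for $r$. Let $g_k:C\to C$ be functions that converge to $f$ uniformly on bounded sets. Suppose that for each $k$ there is an order-preserving path $w_k:(0,1]\to C$ such that
\begin{enumerate}[(a)]
\item $w_k(1)\ge v$, and $w_k(t)\to0$ as $t\to0$;
\item $g_k$ maps $[0,w_k(t)]$ into itself for every $t$;
\item $t\mapsto\dist(x,[0,w_k(t)])$ is continuous for every $x\in C$.
\end{enumerate}
Then $C$ has a face $F$ with $f(F)\subseteq F$ such that $\overline F$ contains an eigenvector for $r$, but $F$ does not.
\end{proposition}

\begin{proof}
Fix a free ultrafilter $\U$ on $\N$. For a sequence $\mathbf t=(t_k)$ in $(0,1]$, let
$$D(\mathbf t):=\Big\{x\in C:\lim_{\U}\dist\big(x,[0,w_k(t_k)]\big)=0\Big\}.$$
The limit in this definition is a convex, $1$-Lipschitz function of $x$. So $D(\mathbf t)$ is closed and convex, and it contains $0$. For any $\mathbf t$ and $\mathbf t'$, one of the sets $\{k:t_k\le t'_k\}$ and $\{k:t'_k\le t_k\}$ belongs to $\U$. Therefore the sets $D(\mathbf t)$ are totally ordered by inclusion.

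If $x_k\in[0,w_k(t_k)]$ is a bounded sequence, then $\lim_\U f(x_k)$ exists because $f$ is compact. Moreover, by uniform convergence and (b),
\begin{equation} \label{image}
\lim_\U f(x_k)=\lim_\U g_k(x_k)\in D(\mathbf t).
\end{equation}
Each $x\in D(\mathbf t)$ is the $\U$-limit of such a sequence, so $f(D(\mathbf t))\subseteq D(\mathbf t)$.

Let $V$ be the set of unit eigenvectors of $f$ for $r$. It is compact, since $f$ is compact and continuous. Call $D(\mathbf t)$ \emph{large} if it meets $V$, and \emph{small} otherwise. By (a), the set $D(\mathbf 1)$ given by the constant sequence $1$ is large. The large sets cut out a chain of nonempty compact subsets of $V$. Hence there is a single vector $e\in V$ that belongs to every large set.

Let $S$ be the union of the small sets. We claim that $re\in\overline S$. Take $0<\epsilon<\dist(e,-C)$. Since $e\in D(\mathbf 1)$, we have $\dist(e,[0,w_k(1)])<\epsilon$ for $\U$-almost all $k$. On the other hand, $[0,w]\subseteq w-C$, so
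$$\dist(e,[0,w_k(t)])\ge\dist(e,-C)-\|w_k(t)\|,$$
which exceeds $\epsilon$ when $t$ is small. By (c), we can choose $\mathbf t$ so that
$$\dist(e,[0,w_k(t_k)])=\epsilon\quad\text{for $\U$-almost all }k.$$
Then $e\notin D(\mathbf t)$, so $D(\mathbf t)$ is small. Choose $x_k\in[0,w_k(t_k)]$ with $\|x_k-e\|\le2\epsilon$ for these $k$, and put $x_k=0$ for the others. By \eqref{image}, the point $y_\epsilon:=\lim_\U f(x_k)$ lies in $S$. Since $f$ is continuous at $e$, we have $y_\epsilon\to f(e)=re$ as $\epsilon\to0$. This proves the claim.

The set $S$ is the union of a chain of invariant convex sets, so it is convex and invariant. It follows that
$$F:=\{x\in C: x\le\beta y\text{ for some }\beta>0\text{ and }y\in S\}$$
is a face with $f(F)\subseteq F$, and $re\in\overline F$. If $F$ contained an eigenvector for $r$, then a positive multiple of it would be dominated by a point of a small set. Lemma \ref{lem:dominate} would show that this set is large, which is a contradiction.
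\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
($\Leftarrow$) Suppose that $r$ is not continuous at $f$. Since $r$ is upper semicontinuous, there are $f_k\to f$ in $\K(C)$ and $\rho>0$ with $r(f_k)<\rho<r(f)$ for all $k$. After dividing all of the functions by $\rho$, we may assume that $\rho=1$.

By Theorem \ref{thm:KR}, $f$ has a unit eigenvector $v$ for $r(f)$. By Lemma \ref{lem:super}, there are $w_k\ge v$ with $f_k(w_k)\le w_k$. The paths $t\mapsto tw_k$ satisfy conditions (a) and (b) of Proposition \ref{prop:chain} with $g_k=f_k$, and they satisfy (c) by \eqref{dist}. So $C$ has a face that is not closed.

($\Rightarrow$) Suppose that $F$ is a face and that $x_i\in F$ converge to $x\notin F$. We construct $y_j\in F$ such that, with $s_j:=y_1+\dots+y_j$,
\begin{equation} \label{cascade}
\sum_j\|y_j\|<\infty\quad\text{ and }\quad y_{j+1}\not\le4^js_j\text{ for all }j.
\end{equation}
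Let $y_1=x_1/2$. Given $s_j\in F$, we have $2^{-j-1}x\not\le4^js_j$ because $x\notin F$. Since $C$ is closed, we can take $y_{j+1}=2^{-j-1}x_i$ for a sufficiently large $i$. The $x_i$ are bounded, so \eqref{cascade} holds.

Let $v=\sum_jy_j$. Then $4^js_j-v\notin C$ for every $j$, since $v\ge y_{j+1}$. By the Hahn-Banach theorem there are continuous linear functionals $\varphi_j$, nonnegative on $C$, with
$$\varphi_j(v)=1\quad\text{ and }\quad\varphi_j(s_j)<4^{-j}.$$
For $z\in C$ define
$$f_k(z):=\sum_{j=1}^k\min\{\varphi_1(z),\varphi_j(z)\}\,y_j,\qquad f(z):=\sum_{j=1}^\infty\min\{\varphi_1(z),\varphi_j(z)\}\,y_j.$$
Each $f_k$ belongs to $\K(C)$, and $\|f-f_k\|_C\le\|\varphi_1\|\sum_{j>k}\|y_j\|\to0$. Hence $f\in\K(C)$. Since $f(v)=v\ne0$, we have $r(f)\ge1$.

Now let $w=\sum_{i\le k}4^{-i}y_i$. For $j\le k$ we have $w\le\frac14s_j+4^{-j-1}v$, so $\varphi_j(w)\le\frac12\,4^{-j}$. Therefore $f_k(w)\le\frac12w$. Suppose that $f_k(z)=\lambda z$ with $z\ne0$ and $\lambda>0$. Then $z$ is a nonnegative combination of $y_1,\dots,y_k$, so $z\le\beta w$ for some $\beta$. Iterating gives $z\le(2\lambda)^{-m}\beta w$ for every $m$, which forces $\lambda\le\frac12$. By Theorem \ref{thm:KR}, $r(f_k)\le\frac12$ for all $k$. So $r$ is not continuous at $f$.
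\end{proof}

\begin{remark}
The first half of the proof also gives a criterion at a single function, on any closed cone. The radius is continuous at $f$ provided that every $f$-invariant face whose closure contains an eigenvector for $r(f)$ contains such an eigenvector itself. The second half shows that restricting attention to concave functions does not change Theorem \ref{thm:main}.
\end{remark}

\section{Lipschitz functions} \label{sec:lip}

In this section and the next, $C$ is a closed cone in $\R^n$ with nonempty interior. This is no restriction in finite dimensions, since we can pass to the span of $C$. Fix $u\in\inter C$ and use the norm
$$\|x\|:=\min\{t\ge0:-tu\le x\le tu\}.$$
Then $x\le\|x\|u$ for all $x$, the norm is order-preserving on $C$, and $\|f\|_C=\|f(u)\|$ for $f\in\K(C)$. A different norm would change only the constants below.

We say that $(C,u)$ is \emph{algebraic of degree $m$} if there is a homogeneous polynomial $p$ of degree $m$ that vanishes on the boundary of $C$ and has $p(u)\ne0$. Every semialgebraic cone has this property for a suitable $u$. Indeed, its boundary lies in the zero set of a nonzero polynomial, and each homogeneous part of that polynomial also vanishes there. Examples are polyhedral cones, Lorentz cones, and cones of positive semidefinite matrices.

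\begin{theorem} \label{thm:modulus}
Let $f,g\in\K(C)$. Suppose that $f$ is Lipschitz with constant $L>0$ and that $\|f-g\|_C\le\delta L$, where $0<\delta<1$.
\begin{enumerate}[(a)]
\item For every cone $C\subset\R^n$,
$$|r(f)-r(g)|\le400\,nL\,\big(\log(1/\delta)\big)^{-1/(n+1)}.$$
\item If $(C,u)$ is algebraic of degree $m$, then
$$|r(f)-r(g)|\le160\,nL\,\delta^{\gamma},$$
where $\gamma>0$ depends only on $n$ and $m$.
\end{enumerate}
\end{theorem}

The proof again descends along a chain of order intervals. This time we lower their approximate dimension by one at each step. Dimension is measured by the \emph{Kolmogorov widths} of a compact set $A$,
$$b_d(A):=\min_{\dim W=d}\ \max_{a\in A}\ \dist(a,W),$$
where $W$ ranges over linear subspaces of $\R^n$. The next lemma is a quantitative substitute for Lemma \ref{lem:faces}. Its proof uses Auerbach's choice of a basis with maximal determinant.

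\begin{lemma} \label{lem:width}
Let $A\subseteq A'$ be compact convex subsets of $C\cap B$, and let $1\le d\le n$. Suppose that $b_d(A')\le\xi$ and $b_{d-1}(A)\ge\eta$, where $0<2\xi\le\eta\le1$. Then for every $z\in A'$ there is $y\in A$ with
$$\frac{\eta}{5n}\,z\le y+\xi u.$$
\end{lemma}

\begin{proof}
Choose a subspace $W$ of dimension $d$ with $A'\subseteq W+\xi B$, and let $\tilde A=W\cap(A+\xi B)$. Every point of $A$ is within $\xi$ of $\tilde A$, so $b_{d-1}(\tilde A)\ge\eta/2$. In particular, $\tilde A$ spans $W$.

Choose a basis $\tilde a_1,\dots,\tilde a_d\in\tilde A$ of $W$ whose determinant has maximal absolute value, and let $\ell_1,\dots,\ell_d$ be its coordinate functionals on $W$. By Cramer's rule, $|\ell_i|\le1$ on $\tilde A$. So $\tilde A$ lies within $1/\|\ell_i\|$ of $\ker\ell_i$, and therefore $\|\ell_i\|\le2/\eta$.

Choose $\tilde z\in W$ within $\xi$ of $z$, and $a_i\in A$ within $\xi$ of $\tilde a_i$. Since $\|\tilde z\|\le2$, the numbers $c_i=\ell_i(\tilde z)$ satisfy $|c_i|\le4/\eta$. Hence $\|z-\sum_ic_ia_i\|\le5d\xi/\eta$. With $y=\frac1d\sum_ia_i\in A$, this gives $z\le(4d/\eta)y+(5d\xi/\eta)u$. Multiply by $\eta/(5n)$.
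\end{proof}

For part (b) we also need to know that an algebraic function which grows moderately over short intervals grows moderately overall. The proof is a Newton polygon argument.

\begin{lemma} \label{lem:algebraic}
For each $m\ge1$ there is a constant $c_m\ge1$ with the following property. Let $0<h\le\frac12$ and $0\le\alpha_0\le1$, and let $G:[\alpha_0,3]\to(0,\infty)$ be nondecreasing. Suppose that $G(\alpha+h)\le G(\alpha)/h$ for $\alpha_0\le\alpha\le2$. Suppose also that $Q(\alpha,G(\alpha))=0$ for all $\alpha$, where $Q$ is a nonzero real polynomial of degree at most $m$. Then $G(2)\le h^{-c_m}G(\alpha_0)$.
\end{lemma}

\begin{proof}
Write $Q(\alpha,t)=\sum_{j=0}^ma_j(\alpha)t^j$. Let $Z$ be the set of real parts of the complex roots of those $a_j$ that are not identically zero. It has at most $2m^2$ elements. Put $\kappa=h/(10m^2)$, and call $\alpha\in[\alpha_0,3]$ \emph{good} if $\dist(\alpha,Z)\ge\kappa$. Every subinterval of length $h/2$ contains a good point. If $\alpha$ and $\alpha'$ are good and $\zeta$ is one of the roots, then $|\alpha'-\zeta|\le(4/\kappa)|\alpha-\zeta|$. Therefore
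$$|a_j(\alpha')|\le(4/\kappa)^m|a_j(\alpha)|\quad\text{for all }j.$$

At a good point, the terms $a_j(\alpha)G(\alpha)^j$ sum to zero and are not all zero. So the largest in absolute value is at most $m$ times the second largest. If their indices are $i$ and $j$, then
$$1\le G(\alpha)^{i-j}\,|a_i(\alpha)/a_j(\alpha)|\le m.$$
Label $\alpha$ by the pair $(i,j)$. There are at most $m(m+1)$ labels. The values of $G$ at two good points with the same label differ by a factor of at most $M:=m(4/\kappa)^{2m}$.

Choose a good point $\beta_l$ in $[\alpha_0+lh/2,\ \alpha_0+(l+1)h/2]$ for $l=0,1,\dots$, stopping at the first $N$ with $\beta_N\ge2$. Moving from $\alpha_0$ to $\beta_0$, or from $\beta_l$ to $\beta_{l+1}$, multiplies $G$ by at most $1/h$. Starting at $\beta_0$, jump to the last point of the sequence with the same label, move to the next point, and repeat. Each label is used at most once, so
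$$G(2)\le G(\beta_N)\le(M/h)^{m(m+1)}G(\alpha_0).$$
Since $h\le\frac12$, this factor is at most a power of $1/h$ that depends only on $m$.
\end{proof}

We can now show that an approximate eigenvector gives a lower bound on the spectral radius.

\begin{proposition} \label{prop:approx}
Let $0<\theta\le1/(20n)$ and $c=10/\theta$. If $(C,u)$ is algebraic of degree $m$, we may instead take $c=4c_{m+1}+1$. Put $\eta_d=\theta^{c^d}$ for $0\le d\le n$. Suppose that $g\in\K(C)$ satisfies
\begin{equation} \label{almostlip}
g(x+tu)\le g(x)+(t+\eta_n)u\quad\text{for all }x\in C\cap B\text{ and }0\le t\le2.
\end{equation}
If $g(z)\ge\sigma z-\eta_nu$ for some unit vector $z\in C$ and some $\sigma\le1$, then
$$r(g)\ge\sigma-(n+1)\theta.$$
\end{proposition}

\begin{proof}
Suppose instead that $r(g)<\rho:=\sigma-(n+1)\theta$. By Lemma \ref{lem:super}, there is $w\ge u$ with $g(w)\le\rho w$. Let
$$A_s:=[0,sw]\cap B\quad\text{ and }\quad\sigma_d:=\rho+(d+1)\theta.$$
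For $0\le d\le n$, consider the following statement.
\begin{itemize}
\item[$(*_d)$] There are $s>0$ and a unit vector $z\in A_s$ such that $b_d(A_s)\le\eta_d$ and $g(z)\ge\sigma_dz-\eta_du$.
\end{itemize}
The hypothesis gives $(*_n)$ with $s=1$. Statement $(*_0)$ is false, since $b_0(A_s)\ge\|z\|=1$. So we reach a contradiction if we show that $(*_d)$ implies $(*_{d-1})$.

Let $s$ and $z$ be as in $(*_d)$, and write $\eta=\eta_{d-1}$, $\xi=\eta_d=\eta^c$ and $\tau=\sigma_{d-1}$. Note that $\eta\le\theta\le\tau\le1$ and $2\xi\le\eta$. If $b_{d-1}(A_s)\le\eta$, then the same $s$ and $z$ satisfy $(*_{d-1})$. So assume that $b_{d-1}(A_s)>\eta$.

For $t\le t'$ we have $A_t\subseteq A_{t'}\subseteq(t'/t)A_t$. Hence $b_{d-1}(A_t)$ is continuous in $t>0$, and it tends to $0$ with $t$. Choose $s'<s$ with $b_{d-1}(A_{s'})=\eta$. By Lemma \ref{lem:width}, there is $y\in A_{s'}$ such that
\begin{equation} \label{dom}
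4\eta^2z\le\frac{\eta}{5n}z\le y+\xi u.
\end{equation}
For $x\in[0,s'w]$ we have $g(x)+\eta y\le(\rho+\theta)s'w\le\tau s'w$. So Lemma \ref{lem:schauder} gives $x\in A_{s'}$ and $\lambda\ge\tau$ with $\lambda x=g(x)+\eta y$, where $\|x\|=1$ or $\lambda=\tau$. If $\|x\|=1$, then $g(x)\ge\tau x-\eta u$, and $(*_{d-1})$ holds with $s'$ and $x$. It remains to rule out the case
\begin{equation} \label{badcase}
\tau x=g(x)+\eta y,\qquad\|x\|\le1.
\end{equation}

Assume \eqref{badcase}. For $\alpha\ge0$, define
$$H(\alpha):=\min\{t\ge0:\alpha z\le x+tu\},\qquad G(\alpha):=\max\{H(\alpha),\xi\}.$$
Both functions are nondecreasing, and $\alpha-1\le H(\alpha)\le\alpha$. By \eqref{dom} and \eqref{badcase}, $x\ge\eta y\ge4\eta^3z-\xi u$. Thus, with $\alpha_0:=4\eta^3$,
\begin{equation} \label{ends}
G(\alpha_0)=\xi\quad\text{ and }\quad G(2)\ge1.
\end{equation}
For $\alpha\le2$, apply $g$ to the inequality $\alpha z\le x+H(\alpha)u$. Using $(*_d)$, \eqref{almostlip} and \eqref{badcase}, we get
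$$\alpha\sigma_dz-2\xi u\le g(\alpha z)\le g(x)+(H(\alpha)+\xi)u\le\tau x+(H(\alpha)+\xi)u.$$
Put $q:=\sigma_d/\tau=1+\theta/\tau$, so that $1+\theta\le q\le2$. The last inequality shows that
\begin{equation} \label{step}
G(q\alpha)\le\frac4\tau\,G(\alpha)\quad\text{for }0\le\alpha\le2.
\end{equation}

Suppose first that $c=10/\theta$. We have $\log q\ge\theta/(2\tau)$ and $\tau\log(4/\tau)\le\log4<\frac32$, so $4/\tau\le q^{3/\theta}$. Let $N$ be the least integer with $q^N\alpha_0\ge2$. Then $q^N\le4/\alpha_0=\eta^{-3}$, and \eqref{step} gives
$$G(2)\le q^{3N/\theta}\xi\le\eta^{-9/\theta}\eta^{10/\theta}<1.$$
This contradicts \eqref{ends}.

Suppose now that $(C,u)$ is algebraic of degree $m$, with polynomial $p$, and that $c=4c_{m+1}+1$. If $H(\alpha)>0$, then $x-\alpha z+H(\alpha)u$ lies on the boundary of $C$. So $Q(\alpha,G(\alpha))=0$ for all $\alpha$, where
$$Q(\alpha,t):=(t-\xi)\,p(x-\alpha z+tu).$$
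This polynomial has degree $m+1$, and its coefficient of $t^{m+1}$ is $p(u)\ne0$. Let $h=\eta^4$. For $\alpha\ge\alpha_0$ we have $q\alpha\ge\alpha+h$, and also $4/\tau\le1/h$. By \eqref{step}, Lemma \ref{lem:algebraic} applies and gives $G(2)\le\eta^{-4c_{m+1}}\xi=\eta<1$. This again contradicts \eqref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
After dividing $f$ and $g$ by $L$, we may assume that $L=1$. Then $r(f)\le1$ and $r(g)\le1+\delta$.

Let $\theta$ and $c$ be as in Proposition \ref{prop:approx}, and suppose that $4\delta\le\theta^{c^n}$. For $x\in C\cap B$ and $0\le t\le2$ we have $\|g(x+tu)-g(x)\|\le t+4\delta$. So both $f$ and $g$ satisfy \eqref{almostlip}. If $z$ is a unit eigenvector of $f$ for $r(f)$, then $g(z)\ge r(f)z-\delta u$, and hence $r(g)\ge r(f)-(n+1)\theta$. In the same way, a unit eigenvector of $g$ gives $r(f)\ge\min\{r(g),1\}-(n+1)\theta$. (Each bound is trivial if the radius on its right side is zero.) Since $\delta\le\theta$, it follows that
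\begin{equation} \label{theta}
|r(f)-r(g)|\le(n+2)\theta\le40n\theta.
\end{equation}
The outer inequality in \eqref{theta} also holds whenever $\theta>1/(20n)$, because both radii lie in $[0,2]$.

For (a), take $\theta=10(\log(1/\delta))^{-1/(n+1)}$. If $\theta\le1/(20n)$, then
$$\log4+(10/\theta)^n\log(1/\theta)\le(10/\theta)^{n+1}=\log(1/\delta),$$
which is the required condition $4\delta\le\theta^{c^n}$. For (b), take $\gamma=(4c_{m+1}+1)^{-n}$ and $\theta=(4\delta)^\gamma\le4\delta^\gamma$.
\end{proof}

\begin{remark}
We have not optimized the exponents. Even for linear maps on the orthant, $\gamma$ cannot exceed $1/n$, as one sees by placing $\delta$ in the lower left corner of a nilpotent Jordan block. We do not know whether a H\"older estimate holds on every cone in $\R^n$.
\end{remark}

\section{Growth of iterates} \label{sec:iterates}

The numbers $\|f^k(u)\|^{1/k}$ converge to $r(f)$ and bound it from above. To use them in a computation one needs to know when to stop. For matrices, bounds that depend only on the dimension follow from the Cayley-Hamilton theorem; see \cite{Bochi}. The following theorem gives such bounds for Lipschitz functions, with no irreducibility assumption.

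\begin{theorem} \label{thm:growth}
Let $f\in\K(C)$ be Lipschitz with constant $L>0$. For every $k\ge1$,
$$r(f)\le\|f^k(u)\|^{1/k}\le r(f)+414\,nL\,k^{-1/(n+2)}.$$
If $(C,u)$ is algebraic of degree $m$ and $r(f)>0$, then with $\gamma$ as in Theorem \ref{thm:modulus},
$$r(f)^k\le\|f^k(u)\|\le6\left(\frac{160\,nLk}{r(f)}\right)^{1/\gamma}r(f)^k.$$
\end{theorem}

\begin{proof}
The lower bounds follow from the definition of $r(f)$. For the upper bounds we may assume that $L=1$. For $0<\delta<1$, let $g(x)=f(x)+\delta\|x\|u$. Then $g\in\K(C)$, $\|f-g\|_C=\delta$, and $\delta\le r(g)\le2$. A unit eigenvector $w$ of $g$ for $r(g)$ satisfies $r(g)w=f(w)+\delta u$. Hence $f(w)\le r(g)w$ and $u\le(2/\delta)w$, so
\begin{equation} \label{iter}
\|f^k(u)\|\le(2/\delta)\,r(g)^k.
\end{equation}

For the first bound, let $\epsilon=k^{-1/(n+2)}$ and $\delta=e^{-k\epsilon}$. Then $(2/\delta)^{1/k}\le e^{2\epsilon}\le1+7\epsilon$, and Theorem \ref{thm:modulus}(a) gives $r(g)\le r(f)+400n\epsilon$. By \eqref{iter},
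$$\|f^k(u)\|^{1/k}\le r(g)+14\epsilon\le r(f)+414n\epsilon.$$
For the second bound, choose $\delta$ so that $160n\delta^\gamma=r(f)/k$. Theorem \ref{thm:modulus}(b) gives $r(g)^k\le(1+1/k)^kr(f)^k\le3r(f)^k$, and we substitute this in \eqref{iter}.
\end{proof}

\section{Applications and examples} \label{sec:examples}

\subsection{Infinite dimensional cones}

Both alternatives in Theorem \ref{thm:main} occur in infinite dimensions.

\begin{example}
Let $Y$ be a Hilbert space and let $C=\{(t,y)\in\R\times Y:\|y\|\le t\}$. The sum of two linearly independent elements of $C$ is an interior point. So the only faces are $\{0\}$, the boundary rays, and $C$ itself. These are closed, and therefore $r$ is continuous on $\K(C)$. The same is true for finite products of such cones and finite dimensional cones, since a face of a product is a product of faces.
\end{example}

\begin{example}
An infinite dimensional Banach lattice contains a sequence of pairwise disjoint positive unit vectors $e_j$. The face that they generate does not contain $\sum_j2^{-j}e_j$, although its closure does. So $r$ is continuous for the positive cone of a Banach lattice exactly when the lattice is finite dimensional.

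On $\ell^1$ the discontinuity is easy to write down. Let
$$f(x)_j:=\min\{2x_{j+1},\ 2^{-j}\|x\|_1\},\qquad j\ge1,$$
and let $f_k(x)$ consist of the first $k$ entries of $f(x)$ followed by zeros. Then $\|f-f_k\|_C\le2^{-k}$, and $f$ fixes the vector $(2^{-j})_{j\ge1}$. But $f_k^{k+1}=0$, so $r(f_k)=0$ for every $k$.
\end{example}

\subsection{Persistence in order-preserving systems}

Homogeneous functions often arise as first order approximations of a model at the origin, and $r(f)$ is then expected to separate extinction from persistence. On the orthant this is justified by comparing orbits with a small multiple of an eigenvector. On other cones that comparison fails, for the reason given in Section \ref{sec:intro}. Proposition \ref{prop:chain} shows that the conclusion is true anyway.

\begin{theorem} \label{thm:persist}
Let $C\subset\R^n$ be a closed cone with nonempty interior, and let $T:C\to C$ be continuous and order-preserving. Suppose that $T(x)=f(x)+o(\|x\|)$ as $x\to0$, where $f\in\K(C)$.
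\begin{enumerate}[(a)]
\item If $r(f)<1$, then $T^k(x)\to0$ for all $x\in C$ sufficiently close to $0$.
\item If $r(f)>1$, then $\liminf_{k\to\infty}\|T^k(u)\|>0$ for every $u\in\inter C$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $T(0)=0$. Since $f$ is uniformly continuous on bounded sets, $T^m(x)=f^m(x)+o(\|x\|)$ for each $m$. In case (a), choose $m$ with $\|f^m\|_C<\frac12$. Then $\|T^m(x)\|\le\frac34\|x\|$ near $0$, and the claim follows from the continuity of $T$.

In case (b), suppose that a subsequence of $T^k(u)$ tends to $0$. Since $u$ is an interior point, $T^m(u)\le u$ for some $m\ge1$. The vectors $u_j:=T^{mj}(u)$ then decrease. By the continuity of $T$ at $0$, a subsequence of them tends to $0$, so $u_j\to0$.

Let $w:(0,1]\to C$ be the piecewise linear path with $w(2^{-j})=u_j$. For $2^{-j-1}\le t\le2^{-j}$,
$$T^m\big([0,w(t)]\big)\subseteq[0,u_{j+1}]\subseteq[0,w(t)].$$
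We check that $t\mapsto\dist(x,[0,w(t)])$ is continuous. Write one piece of the path as $a_s=u_{j+1}+s(u_j-u_{j+1})$ with $0\le s\le1$. For $0<s\le s'$ we have $a_s\le a_{s'}\le(s'/s)a_s$, so \eqref{dist} gives continuity for $s>0$. As $s\to0$, the compact sets $[0,a_s]$ decrease to $[0,a_0]$, which gives continuity at $s=0$.

Now let $g_k(x)=kT^m(x/k)$ and $w_k=kw$. The functions $g_k$ converge to $f^m$ uniformly on bounded sets, and $r(f^m)=r(f)^m>1$. For large $k$, the vector $w_k(1)=ku$ dominates a given unit eigenvector of $f^m$ for $r(f^m)$. So Proposition \ref{prop:chain} applies to $f^m$, and $C$ has a face that is not closed. This contradicts Lemma \ref{lem:faces}.
\end{proof}

\end{document}
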